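\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Normal internal subgroups and definable Euler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

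\begin{document}

\begin{abstract}
We characterize the pairs of structures $Z,R$ such that every group interpretable in their disjoint union has a definable $Z$-internal normal subgroup with $R$-internal quotient. This happens if and only if every definable integral $2$-cocycle on a group interpretable in $Z$ has a torsion class, or every group interpretable in $R$ has finite exponent. Under the first condition we prove more: the group need only be fibred, as a set, by $Z$-internal sets over a base with no infinite $Z$-internal subset. The condition holds in every small theory.
\end{abstract}

\maketitle

\section{Introduction}

We determine when the groups interpretable in a disjoint union of two structures are extensions of groups coming from the two summands. The model-theoretic notions involved are recalled in \S\ref{prelim}.

Let $Z$ and $R$ be monster models of two complete theories, and let $(Z,R)$ be their disjoint union, with one sort for each and no relation linking them. We say that the ordered pair $(Z,R)$ has the \emph{extension property} if every group $G$ definable in $(Z,R)^{eq}$ has a $Z$-internal definable normal subgroup $\Gamma$ such that $G/\Gamma$ is $R$-internal.

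Berarducci and Mamino \cite[Theorem 7.1]{BM} proved the extension property when $Z$ is superstable of finite and definable Lascar rank. They also showed that it fails for two copies of $(\R,+,<)$ \cite[Example 1.2]{BM}. Wagner \cite[Corollary 7.2]{W} proved it for supersimple $Z$. For simple $Z$ he obtained a type-definable $\Gamma$, and his methods cover hyperdefinable groups as well. For o-minimal sorts, Berarducci, Eleftheriou and Mamino \cite{BEM} found a substitute, in which $G$ is a product of internal subsets. The following familiar group already shows what can go wrong.

\begin{example}\label{carry}
Let $Z\succ(\R,+,<)$ and $R\succ(\Z,+)$. Let $H$ be the interval $[0,1)$ of $Z$ with addition modulo $1$, and let $c(x,y)\in\{0,1\}$ be the carry in the addition of $x$ and $y$. Define a group $G$ on $H\times R$ by
\[(x,a)(y,b)=(x+y \bmod 1,\ a+b+c(x,y)).\]
This is the universal cover of the circle, interpreted as in \cite[\S 8]{HPP}. A $Z$-internal definable subgroup with $R$-internal quotient would split the extension over a subgroup of finite index of $H$, and there is no such splitting.
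\end{example}

We shall see that cocycles of this kind are the only obstruction, whatever $Z$ may be. A map to $\Z$ is called \emph{definable} if it has finite image and definable fibres. A \emph{cocycle} on a group $H$ is a map $c$ on $H\times H$ satisfying
\[c(x,y)+c(xy,z)=c(y,z)+c(x,yz).\]
For a map $b$ on $H$ we write $\delta b(x,y)=b(x)+b(y)-b(xy)$.

\begin{definition}\label{euler}
A definable cocycle $c\colon H\times H\to\Z$ is \emph{torsion} if $Nc=\delta b$ for some $N\geq1$ and some definable $b\colon H\to\Z$. The structure $Z$ is \emph{Euler-free} if every definable cocycle on every group interpretable in $Z$ is torsion. Parameters are allowed throughout.
\end{definition}

Our main result is a necessary and sufficient condition.

\begin{theorem*}[See \ref{main}]
The pair $(Z,R)$ has the extension property if and only if $Z$ is Euler-free or every group interpretable in $R$ has finite exponent.
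\end{theorem*}

So Euler-freeness is the weakest hypothesis on $Z$ under which the theorem of \cite{BM} holds for all $R$, and it can be tested on the single structure $(\Z,+)$. Under this hypothesis we can also dispense with the second sort. Neither full orthogonality nor internality to a product is needed, but only a fibration of the underlying set of $G$.

\begin{theorem*}[See \ref{fibred}]
Let $Z$ be a stably embedded, Euler-free definable set in an arbitrary theory. Let $G$ be a definable group and $p\colon G\to P$ a definable map with $Z$-internal fibres, where no infinite definable subset of $P$ is $Z$-internal. Then $G$ has a $Z$-internal definable normal subgroup $\Gamma$ such that each fibre of $p$ meets finitely many cosets of $\Gamma$, and each coset meets finitely many fibres.
\end{theorem*}

No compatibility between $p$ and the group operation is assumed. The theorem applies to groups living in covers, such as the sort $RV$ of a valued field, which need not be internal to a union of two orthogonal sets.

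The condition on $Z$ can often be checked, and it is not a form of stability.

\begin{corollary*}[See \ref{classes}]
Small, stable and supersimple structures are Euler-free. A simple structure is Euler-free if and only if no interpretable group has a continuous homomorphism onto the circle. A structure which interprets a non-trivial ordered abelian group is not Euler-free.
\end{corollary*}

In particular the theorem of \cite{BM} holds for every $\omega$-categorical $Z$, for instance for an atomless Boolean algebra. We do not know whether the circle accounts for every failure of Euler-freeness. We treat definable groups only, so our results do not contain the hyperdefinable part of \cite{W}.

Several ideas come from earlier work. Definable cocycles with finite image were used by Hrushovski, Peterzil and Pillay \cite{HPP}, and related to quasimorphisms and connected components by Gismatullin and Krupi\'nski \cite{GK}. Passing to locally definable groups was suggested by Hrushovski, as reported in \cite{BEM}. Our use of centralizers follows \cite[Corollary 8.3]{BM}. The role of quasimorphisms in the theory of general approximate subgroups was discovered by Hrushovski \cite{H}.

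Here is the plan. After the preliminaries of \S\ref{prelim}, we show in \S\ref{fibrations} that a fibration as above determines a definable approximate subgroup invariant under conjugation. In \S\ref{quasi} we describe such a set by a quasimorphism to $\R^d$. These two auxiliary sections need no assumption on $Z$. In \S\ref{subgroups} we use Euler-freeness to replace the approximate subgroup by a subgroup. The two theorems are proved in \S\ref{mainsection}, and \S\ref{corollaries} contains the consequences.

\section{Internal sets and cocycles}\label{prelim}

We work in a monster model, and ``definable'' allows parameters and imaginary sorts. The letters $Z$ and $R$ denote infinite $\emptyset$-definable sets. A set is \emph{$Z$-internal} if it is the image of a definable subset of some $Z^n$ under a definable map. Such sets are closed under finite unions, cartesian products, definable subsets and definable images.

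The set $Z$ is \emph{stably embedded} if each definable subset of each $Z^n$ can be defined with parameters from $Z$. We then give $Z$ its induced structure. A $Z$-internal group, together with any definable map from a power of it to $\Z$, is then definably isomorphic to one interpretable in $Z$. Hence Definition \ref{euler} may be applied to $Z$-internal groups.

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$. For $g$ in a definable group $H$, let $\Ab_H(g)$ be the centre of the centralizer of $g$. It is a definable abelian subgroup containing $g$. A subset of a group is \emph{symmetric} if it contains $1$ and is closed under inverses. An \emph{approximate subgroup} is a symmetric set $B$ such that finitely many left translates of $B$ cover $B^2$. Two sets are \emph{commensurable} if each is covered by finitely many left translates of the other.

\begin{fact}[{\cite[Lemmas 2.2, 2.4, 3.4]{BM}}]\label{orth}
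In a disjoint union $(Z,R)$ both sorts are stably embedded, and every definable subset of $Z^m\times R^n$ is a finite union of definable rectangles. Moreover the following hold, also with the sorts exchanged.
\begin{enumerate}
\item A definable family of subsets of a $Z$-internal set, indexed by an $R$-internal set, has finitely many members.
\item A set internal to both sorts is finite.
\item Every definable set has a definable map to $R^{eq}$ with $Z$-internal fibres.
\end{enumerate}
\end{fact}

\begin{lemma}\label{centralizer}
Let $Z$ be stably embedded, and let $B$ be a $Z$-internal subset of a definable group $G$, invariant under conjugation. Then $G/C_G(B)$ is $Z$-internal.
\end{lemma}

\begin{proof}
Take a definable surjection $\pi\colon U\to B$ with $U\subseteq Z^n$. The set
\[Y_g=\{(u,u')\in U^2:\pi(u')=\pi(u)^g\}\]
determines the coset of $g$ modulo $C_G(B)$. By stable embeddedness and compactness, all the sets $Y_g$ are defined by instances of one formula with parameters from $Z$. Sending such a tuple of parameters to the corresponding coset gives the required surjection.
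\end{proof}

A map from a definable set $X$ to a metric space is \emph{continuous} if it factors through a continuous map on the space of types of $X$ over some small set. The continuous maps to $\R^d$ or to $\R/\Z$ are the uniform limits of definable maps with finite image. A continuous map has compact image, and it is definable if its image is finite.

\begin{lemma}\label{circle}
If a definable group $H$ has a continuous homomorphism $\chi\colon H\to\R/\Z$ with infinite image, then $H$ has a definable cocycle which is not torsion.
\end{lemma}

\begin{proof}
Choose a definable map $\theta\colon H\to\R$ with finite image which, modulo $\Z$, is everywhere within $1/10$ of $\chi$. Let $\beta(x)$ be the real lift of $\chi(x)$ within $1/10$ of $\theta(x)$. The cocycle $c=\delta\beta$ takes integer values. It is definable, because $c(x,y)$ is the integer nearest to $\delta\theta(x,y)$. If $Nc=\delta b$ with $b\colon H\to\Z$ definable, then $N\beta-b$ is a bounded homomorphism to $\R$. Hence $N\beta=b$ and $N\chi=0$, a contradiction.
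\end{proof}

A subgroup $\cW$ of a definable group is \emph{locally definable} if it is a union of countably many definable sets. By saturation, any definable subset of $\cW$ is covered by finitely many of them. A \emph{lattice} in $\cW$ is a central subgroup $\Lambda\cong\Z^d$, with $d\geq0$, such that $\Lambda$ meets each definable subset of $\cW$ in a finite set and $\cW=\Lambda X$ for some definable $X\subseteq\cW$.

\begin{lemma}\label{lattice}
Let $\Lambda$ be a lattice in $\cW$, with $\cW=\Lambda X$ and $X$ internal to $Z$.
\begin{enumerate}
\item The group $\cW/\Lambda$ is isomorphic to a $Z$-internal definable group.
\item If $Z$ is stably embedded and Euler-free, then $\cW$ has a definable subgroup $\Delta$ such that each definable subset of $\cW$ meets finitely many left cosets of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\Z^d$ and order it lexicographically. This orders each coset of $\Lambda$. Since $\Lambda\cap X^{-1}X$ is finite, each coset has a least element in $X$, and the set $S$ of these elements is definable. For $s,s'\in S$ write
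\[ss'=c(s,s')\,(s*s'),\qquad c(s,s')\in\Lambda,\quad s*s'\in S.\]
The values of $c$ lie in the finite set $\Lambda\cap SSS^{-1}$. Thus $(S,*)$ is a definable group isomorphic to $\cW/\Lambda$, and the coordinates of $c$ are definable cocycles on it. This proves (1).

Under the hypothesis of (2) there are $N\geq 1$ and a definable $b\colon S\to\Z^d$ with $Nc=\delta b$. Then $\lambda s\mapsto N\lambda+b(s)$ is a homomorphism $\cW\to\Z^d$. Its kernel $\Delta$ is definable, as $b$ has finite image. A definable subset of $\cW$ is covered by finitely many sets $\lambda S$, so the homomorphism takes finitely many values on it.
\end{proof}

\section{Fibrations of groups}\label{fibrations}

Fix a definable group $G$ and a definable map $p\colon G\to P$. The \emph{width} of a subset $X\subseteq G$ is the cardinality of $p(X)$, and $X$ is \emph{narrow} if its width is finite. Throughout this section we assume:
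\begin{equation}\label{star}
\text{if $X$ and $Y$ are fibres of $p$, then $X^{-1}$ and $XY$ are narrow.}\tag{$*$}
\end{equation}
Then narrow sets are closed under products and inverses, and so under translations and conjugation. By saturation, the members of a definable family of narrow sets have bounded width.

\begin{proposition}\label{approx}
There is a narrow, symmetric, definable set $B\subseteq G$, invariant under conjugation, such that every narrow set is covered by finitely many left translates of $B$. In particular $B$ is an approximate subgroup.
\end{proposition}

For symmetric $Y$, call a set $S$ \emph{$Y$-separated} if $x^{-1}x'\notin Y$ for all distinct $x,x'\in S$. If $S$ is a maximal $Y$-separated subset of $X$, then $X\subseteq SY$.

\begin{lemma}\label{corner}
There are a narrow, symmetric, definable set $Y_0$ and an integer $N$ such that no fibre has a $Y_0$-separated subset of size $N$.
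\end{lemma}

\begin{proof}
Let $n$ exceed the width of $X^{-1}X$ for every fibre $X$. Let $L$ bound the width of a product of $n$ fibres, and put $N=nL+1$. Suppose that no $Y_0$ works for this $N$.

We choose sets $S_1,\dots,S_n$, each of size $N$ and contained in a fibre. Write $U_m=S_{m-1}\cdots S_1$, with $U_1=\{1\}$, and
\[D_m=\{(x^{-1}x')^u: u\in U_m,\ x,x'\in S_m,\ x\neq x'\}.\]
Given $S_1,\dots,S_{m-1}$, take a narrow, symmetric, definable set $Y$ containing
\[u\,p^{-1}\big(p(D_1\cup\dots\cup D_{m-1})\big)\,u^{-1}\]
for each of the finitely many $u\in U_m$. By our supposition we can choose $S_m$ to be $Y$-separated. With these choices the sets $p(D_1),\dots,p(D_n)$ are pairwise disjoint.

For $s\in S_1\times\dots\times S_n$ put $\pi(s)=s_n\cdots s_1$. The map $p\circ\pi$ takes at most $L$ values. So there are a fibre $X$ and a set $\Omega$ of tuples with $\pi(\Omega)\subseteq X$ and $|\Omega|\geq N^n/L>nN^{n-1}$.

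Call two tuples \emph{$m$-neighbours} if they differ exactly in the $m$-th coordinate. For each $m$, at most $N^{n-1}$ elements of $\Omega$ have no $m$-neighbour in $\Omega$. Hence some $s\in\Omega$ has an $m$-neighbour $s^{(m)}\in\Omega$ for every $m$. The element $\pi(s)^{-1}\pi(s^{(m)})$ lies in $D_m\cap X^{-1}X$. Therefore $X^{-1}X$ has width at least $n$, a contradiction.
\end{proof}

It remains to obtain invariance. We use a short variant of the usual proof of Schlichting's theorem. See Zou \cite{Zou} for a general version of that theorem for approximate subgroups.

\begin{proof}[Proof of Proposition \ref{approx}]
Call a symmetric set $Y$ \emph{thick} if no narrow set has an infinite $Y$-separated subset. In that case every narrow set is covered by finitely many left translates of $Y$. The set $Y_0$ of Lemma \ref{corner} and its conjugates are thick. By Ramsey's theorem, so are the members of the family $\mathcal Y$ of finite intersections of one or more conjugates of $Y_0$.

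Let $W$ bound the width of the sets $hY_0^g$, for $g,h\in G$. For $Y\in\mathcal Y$, let $m(Y)$ be the largest size of a subset of $Y$ which is $Y_0^g$-separated for some $g$. Conjugating by $g^{-1}$ we see that $m(Y)\leq NW$. The function $m$ is monotone and invariant under conjugation. Let $m_0$ be its minimum, and let $U$ be the union of all $Y\in\mathcal Y$ with $m(Y)=m_0$. Then $U$ is thick and invariant.

We claim that $U$ is narrow. Suppose that $m(Y_i)=m_0$ for $i=1,\dots,k$. Then also $m(\bigcap_iY_i)=m_0$, so $\bigcap_iY_i$ contains a $Y_0^g$-separated set $S$ of size $m_0$, for some $g$. This $S$ is a maximal $Y_0^g$-separated subset of each $Y_i$. Hence $\bigcup_iY_i\subseteq SY_0^g$ has width at most $m_0W$. The bound does not depend on $k$, and the claim follows.

Finally take a narrow, symmetric, definable set $V\supseteq U$, and put $B=\bigcap_{g\in G}V^g$. This set is definable, narrow and invariant. It contains $U$, so it is thick.
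\end{proof}

\section{Invariant approximate subgroups}\label{quasi}

In this section $\cB$ is a group generated by an approximate subgroup $B$, and $B$ is invariant under conjugation by $\cB$. A subset of $\cB$ is \emph{bounded} if it lies in some $B^n$.

A \emph{quasimorphism} is a map $\psi\colon\cB\to\R^d$ for which $\|\psi(xy)-\psi(x)-\psi(y)\|$ has a finite supremum, its \emph{defect}. It is \emph{homogeneous} if $\psi(x^n)=n\psi(x)$ for all $n\in\Z$. We use the following standard facts \cite[\S 2.2]{Cal}. The sequence $\psi(x^n)/n$ converges uniformly to a homogeneous quasimorphism at bounded distance from $\psi$, its \emph{homogenization}. A homogeneous quasimorphism is invariant under conjugation and additive on abelian subgroups, and it vanishes if it is bounded.

The next proposition is an elementary counterpart, for invariant sets, of the structure theory of \cite{H}. For approximate subgroups of $\R^d$ the corresponding result is due to Schreiber, see \cite{Fish}. We give a direct proof, since we need the definability statement.

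\begin{proposition}\label{phi}
There are $d\geq0$, elements $f_1,\dots,f_d\in\cB$ and a homogeneous quasimorphism $\varphi\colon\cB\to\R^d$ with the following properties, where $e(v)=f_1^{v_1}\cdots f_d^{v_d}$ for $v\in\Z^d$.
\begin{enumerate}
\item $\cB=e(\Z^d)B^j$ for some $j$.
\item $\varphi(f_1),\dots,\varphi(f_d)$ is the standard basis of $\R^d$.
\item A subset of $\cB$ is bounded if and only if its image under $\varphi$ is bounded. In particular $e^{-1}(B^n)$ is finite for every $n$.
\item Each homogeneous quasimorphism $\cB\to\R$ which is bounded on $B$ is a linear combination of the coordinates of $\varphi$.
\item If $B$ is a definable subset of a definable group, then $\varphi$ is continuous on each $B^n$.
\end{enumerate}
\end{proposition}

Let $|x|$ be the least $n$ with $x\in B^n$, and let $\dist(x,y)=|x^{-1}y|$. This metric is bi-invariant, so
\[\dist(x_1\cdots x_n,\,y_1\cdots y_n)\leq\sum_i\dist(x_i,y_i).\]
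Put $\tau(x)=\lim_n|x^n|/n$. Then $\tau(x^n)=n\tau(x)$ for $n\geq1$, and $\tau$ is $1$-Lipschitz. Each $B^m$ is covered by finitely many left translates of $B$. It therefore has a finite \emph{net}, by which we mean a subset of $B^m$ coming within distance $2$ of every point of $B^m$.

\begin{lemma}\label{conj}
For every $\eps>0$ there is $C$ such that $\dist(x,x^g)\leq\eps|x|+C$ for all $x,g\in\cB$.
\end{lemma}

\begin{proof}
Fix $m\geq8/\eps$ and a finite net $E$ of $B^m$. For each $g$ choose a map $\sigma_g\colon E\to E$ with $\dist(\sigma_g(y),y^g)\leq2$ for all $y\in E$. There are finitely many such maps. So there is $L$ such that every $\sigma_g$ equals $\sigma_t$ for some $t\in B^L$. For such $g$ and $t$ we have $\dist(y^g,y^t)\leq8$ for all $y\in B^m$. An arbitrary $x$ is a product of at most $|x|/m+1$ elements of $B^m$, whence $\dist(x^g,x^t)\leq\eps|x|+8$. Since $\dist(x^t,x)\leq2L$, we are done.
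\end{proof}

\begin{lemma}\label{stable}
There is $C'$ such that $|x|\leq2\tau(x)+C'$ for all $x\in\cB$.
\end{lemma}

\begin{proof}
Put $\eps=1/28$. By Lemma \ref{conj} there is $\ell\geq2/\eps$ such that $\dist(y,y^g)\leq\eps\ell$ for all $y\in B^\ell$ and $g\in\cB$. Permuting the factors of a product amounts to keeping their order and replacing each by a conjugate. Thus a permutation moves a product of $n$ elements of $B^\ell$ by at most $\eps n\ell$. Fix a net $\{y_1,\dots,y_r\}$ of $B^\ell$.

Let $|x|$ be large and put $n=\lceil|x|/\ell\rceil$, so that $n\ell\leq2|x|$. Write $x$ as a product of $n$ elements of $B^\ell$ and replace each by a nearby $y_i$. This moves $x$ by at most $2n\leq\eps n\ell$. Say $y_i$ now occurs $n_i$ times, and put
\[m=\lfloor\eps n/r\rfloor,\qquad a_i=\lfloor n_i/m\rfloor,\qquad w=y_1^{a_1}\cdots y_r^{a_r}.\]
Since $a_i\leq2r/\eps$, the element $w$ lies in a finite set independent of $x$. After a permutation, our product reads $w^m$ followed by at most $rm\leq\eps n$ further factors. Therefore $\dist(x,w^m)\leq3\eps n\ell$.

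As $m$ is large and $w$ ranges over a finite set, we have $|w^m|\leq\tau(w^m)+m$. Hence
\[|x|\leq\tau(w^m)+m+3\eps n\ell\leq\tau(x)+7\eps n\ell\leq\tau(x)+|x|/2 .\]
So $|x|\leq2\tau(x)$ whenever $|x|$ is large enough.
\end{proof}

\begin{lemma}\label{comm}
The set of commutators of $\cB$ is bounded.
\end{lemma}

\begin{proof}
Let $z=[x,y]$. The element $[x^n,y]$ has length at most $2|y|$, and it is a product of $n$ conjugates of $z$. Lemma \ref{conj} with $\eps=1/4$ gives $|z^n|\leq2|y|+n(|z|/4+C)$. Thus $\tau(z)\leq|z|/4+C$, and by Lemma \ref{stable} we get $|z|\leq4C+2C'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phi}]
Let $B^k$ contain all commutators. We first find elements satisfying (1). Choose $f_1,\dots,f_d\in\cB$ with $B^{k+2}\subseteq\bigcup_if_iB$. The product $e(v)f_i$ equals $e(v')$ times a single commutator, where $v'$ is obtained by adding $1$ to $v_i$. It follows that $e(\Z^d)B^{k+1}$ is closed under right multiplication by $B$, so it is all of $\cB$.

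Now choose $f_1,\dots,f_d$ and $j$ satisfying (1) with $d$ minimal. Exchanging two adjacent factors moves a product by at most $k$. So with $C_0=kd^2$ we have
\[\dist(e(u+v),\,e(u)e(v))\leq C_0\qquad(u,v\in\Z^d).\]
The sequence $|e(nv)|+C_0$ is then subadditive, and $q(v)=\lim_n|e(nv)|/n$ exists. The function $q$ is subadditive and satisfies $q(nv)=|n|q(v)$ for $n\in\Z$, so it extends to a seminorm on $\R^d$. We have $q(v)\leq|e(v)|+C_0$. Also $\tau(e(v))\leq q(v)+C_0$, because $\dist(e(v)^n,e(nv))\leq nC_0$. Together with Lemma \ref{stable} this gives
\begin{equation}\label{norm}
q(v)-C_0\leq|e(v)|\leq2q(v)+2C_0+C'.
\end{equation}

We claim that $q$ is a norm. Otherwise $q(w)=0$ for some $w\in\R^d$ having a coordinate $w_i=1$. Given $u\in\Z^d$, let $u'\in\Z^d$ be the coordinatewise integer part of $u_iw$. Then $q(u')$ is bounded independently of $u$, and so is $|e(u')|$ by \eqref{norm}. Thus $e(u)$ is at bounded distance from $e(u-u')$, which does not involve $f_i$. We could then omit $f_i$, against the minimality of $d$.

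By the claim and \eqref{norm}, the set $e(V)$ is bounded exactly when $V\subseteq\Z^d$ is finite. For $x\in\cB$, let $\psi(x)$ be the lexicographically least of the finitely many $v$ with $\dist(x,e(v))\leq j$. The elements $e(\psi(xy)-\psi(x)-\psi(y))$ form a bounded set, so $\psi$ is a quasimorphism. Likewise $\psi(e(v))-v$ is bounded, and a set is bounded if and only if its image under $\psi$ is. The homogenization $\varphi$ of $\psi$ therefore satisfies (2) and (3).

If $\theta$ is as in (4), then $\theta-\sum_i\theta(f_i)\varphi_i$ is bounded on $e(\Z^d)$ and on $B^j$. By (1) it is bounded, so it vanishes. For (5), note that $\psi$ is definable with finite image on each $B^n$, and that $\varphi(x)$ is the uniform limit of $\psi(x^m)/m$.
\end{proof}

\begin{corollary}\label{centre}
Suppose that $B$ is a definable subset of a definable group. Then the centre $\cC=\cB\cap C(B)$ of $\cB$ is locally definable and contains a lattice.
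\end{corollary}

\begin{proof}
The group $\cC$ is the union of the definable sets $B^n\cap C(B)$, and $\varphi$ is additive on it. Let $\Lambda$ be generated by elements of $\cC$ whose images form a basis of the real span of $\varphi(\cC)$. By Proposition \ref{phi}(3), $\Lambda$ meets each $B^n$ in a finite set, and $\cC=\Lambda(\cC\cap B^m)$ for some $m$.
\end{proof}

\section{From approximate subgroups to subgroups}\label{subgroups}

We need Schlichting's theorem \cite{Sch,BL} in the following form.

\begin{fact}[{\cite[Theorem 4.2.4]{Wbook}}]\label{schlichting}
Let $\Delta$ be a subgroup of $G$ such that the indices $[\Delta^g:\Delta^g\cap\Delta]$, for $g\in G$, are bounded. Then $\Delta$ is commensurable with a normal subgroup of $G$ which is a finite extension of a finite intersection of conjugates of $\Delta$.
\end{fact}

\begin{theorem}\label{rigid}
Let $Z$ be stably embedded and Euler-free. Let $B$ be a $Z$-internal definable approximate subgroup of a definable group $G$, invariant under conjugation by $G$. Then $B$ is commensurable with a definable normal subgroup of $G$.
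\end{theorem}

Let $\cB$ be the group generated by $B$. The plan is to find a lattice and apply Lemma \ref{lattice}. The difficulty is that $\cB$ may have trivial centre, so we first enlarge it.

\begin{lemma}\label{internalcase}
In the situation of Theorem \ref{rigid}, suppose that $G$ is $Z$-internal. Then $\cB$ has a definable subgroup $\Delta$ such that $B$ meets finitely many left cosets of $\Delta$.
\end{lemma}

\begin{proof}
Take $f_i$, $e$, $j$ and $\varphi$ from Proposition \ref{phi}. If $d=0$, then $\cB=B^j$ is itself definable, so assume $d\geq1$.

\smallskip\noindent\emph{Step 1: the action on $\R^d$ is finite.}
By Proposition \ref{phi}(2,4), each $g\in G$ determines a unique matrix $\rho(g)$ with
\[\varphi(gxg^{-1})=\rho(g)\varphi(x)\qquad(x\in\cB).\]
The map $\rho\colon G\to\GL_d(\R)$ is a homomorphism. The columns of $\rho(g)$ are the vectors $\varphi(gf_ig^{-1})$, so $\rho$ is continuous. Thus $\rho(G)$ is a compact Lie group.

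If $\rho(G)$ were infinite, some $\rho(g)$ would have infinite order. Then $\rho(\Ab_G(g))$ would be an infinite compact abelian group of matrices. After diagonalizing it over $\mathbb C$, some diagonal entry would be a continuous homomorphism from $\Ab_G(g)$ to the circle with infinite image. This contradicts Lemma \ref{circle}. Hence $\rho(G)$ is finite and $G_1=\ker\rho$ is definable. It contains $\cB$, and $\varphi$ is invariant under conjugation by $G_1$.

\smallskip\noindent\emph{Step 2: a definable group with bounded commutators.}
Let $H$ be the set of $y\in G_1$ for which $\{[y,g]:g\in G_1\}$ is a bounded subset of $\cB$. The identity $[yy',g]=[y,g]^{y'}[y',g]$ shows that $H$ is a subgroup. It contains $\cB$, since $|[y,g]|\leq2|y|$ for $y\in\cB$.

Let $D$ be the defect of $\varphi$, and choose $k$ such that $\|\varphi(x)\|\leq D$ implies $x\in B^k$. For $y\in H$, the map $\theta(g)=\varphi([y,g])$ on $G_1$ is bounded. It has defect at most $D$, because $[y,gh]=[y,h][y,g]^h$. From $\|\theta(g^n)-n\theta(g)\|\leq nD$ we obtain $\|\theta(g)\|\leq D$. Consequently
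\[H=\{y\in G_1:[y,g]\in B^k\text{ for all }g\in G_1\}.\]
So $H$ is definable, and all its commutators lie in $B^k$.

\smallskip\noindent\emph{Step 3: a lattice.}
Put $T=\prod_{i=1}^d\Ab_H(f_i)$, and define $\mu\colon T\to H$ by $\mu(t)=t_1\cdots t_d$. Since $H/\cB$ is abelian, $\mu$ is a homomorphism modulo $\cB$. Hence the sets
\[X_n=\{(x,t)\in H\times T:\mu(t)^{-1}x\in B^n\}\]
have as their union a locally definable subgroup $\cW$ of the $Z$-internal group $H\times T$.

For $v\in\Z^d$ let $f^v=(f_1^{v_1},\dots,f_d^{v_d})\in T$ and $\lambda_v=(1,f^v)$. These elements form a central subgroup $\Lambda$ of $\cW$. We have $\lambda_v\in X_n$ if and only if $e(v)\in B^n$, which holds for finitely many $v$. So $\Lambda\cong\Z^d$, and $\Lambda$ meets each $X_n$ in a finite set.

Given $(x,t)\in\cW$, write $\mu(t)^{-1}x=e(v)y$ with $y\in B^j$. The product $\mu(tf^v)$ is obtained from $\mu(t)e(v)$ by at most $d^2$ exchanges of adjacent factors in $H$. Thus $\mu(tf^v)\in\mu(t)e(v)B^{kd^2}$, and $(x,t)\lambda_v\in X_{kd^2+j}$. This shows that $\Lambda$ is a lattice in $\cW$.

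By Lemma \ref{lattice}, the set $B\times\{1\}\subseteq\cW$ meets finitely many left cosets of a definable subgroup $\Delta'$ of $\cW$. The subgroup $\Delta=\{x:(x,1)\in\Delta'\}$ of $\cB$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Denote by a bar the passage to $\bar G=G/C_G(B)$, which is $Z$-internal by Lemma \ref{centralizer}. By Lemma \ref{internalcase}, $\bar B$ meets finitely many left cosets of a definable subgroup $\Delta_1$ of $\bar\cB$. By compactness $\Delta_1\subseteq\bar B^m$ for some $m$. Let
\[\cW=\{x\in\cB:\bar x\in\Delta_1\}.\]
This is a locally definable group, and $\cW=\cC\,(\cW\cap B^m)$, where $\cC$ is the centre of $\cB$. Hence the lattice of $\cC$ given by Corollary \ref{centre} is also a lattice in $\cW$. By Lemma \ref{lattice}, the definable set $\cW\cap B^2$ meets finitely many left cosets of a definable subgroup $\Delta$ of $\cW$.

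The set $B$ meets finitely many left cosets of $\cW$, and $B\cap b\cW\subseteq b(\cW\cap B^2)$ for $b\in B$. So $B$ meets finitely many left cosets of $\Delta$. By compactness $\Delta\subseteq B^n$ for some $n$, and therefore $\Delta$ is commensurable with $B$. All conjugates of $\Delta$ lie in $B^n$, which meets finitely many left cosets of $\Delta$. Thus Fact \ref{schlichting} applies. The normal subgroup it provides is a finite extension of a definable group, so it is definable.
\end{proof}

\section{Main theorem}\label{mainsection}

We begin with the statement about fibrations.

\begin{theorem}\label{fibred}
Let $Z$ be stably embedded and Euler-free. Let $G$ be a definable group and $p\colon G\to P$ a definable map with $Z$-internal fibres. Assume that no infinite definable subset of $P$ is $Z$-internal. Then $G$ has a $Z$-internal definable normal subgroup $\Gamma$ such that every $Z$-internal subset of $G$ meets finitely many cosets of $\Gamma$. In particular each fibre of $p$ meets finitely many cosets, and each coset meets finitely many fibres.
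\end{theorem}

\begin{proof}
A definable subset of $G$ is narrow if and only if it is $Z$-internal. Hence \eqref{star} holds, and the set $B$ of Proposition \ref{approx} is $Z$-internal. Let $\Gamma$ be the definable normal subgroup commensurable with $B$ given by Theorem \ref{rigid}. Its cosets are narrow, and every narrow set is covered by finitely many of them.
\end{proof}

\begin{example}
Consider a valued field whose residue field $k$ is stably embedded, Euler-free and orthogonal to the value group. Let $G$ be a definable group whose underlying set lies in $RV^n$. The fibres of the coordinatewise valuation are contained in products of $k^\times$-torsors, so they are $k$-internal. Theorem \ref{fibred} gives a $k$-internal normal subgroup whose quotient is in definable finite-to-finite correspondence with a set of tuples from the value group.
\end{example}

For the rest of this section we work in a disjoint union $(Z,R)$.

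\begin{lemma}\label{transversal}
Let $A$ be a symmetric definable subset of a definable group $G$. Suppose that each $Z$-internal subset of $G$ is covered by finitely many left translates of $A$. Then $G=TA^2$ for some $R$-internal set $T$.
\end{lemma}

\begin{proof}
The group $G$ is a finite union of sets $\pi(U\times V)$, where $U\subseteq Z^m$, $V\subseteq R^n$ and $\pi$ are definable. Consider one of them. For $v\in V$ let
\[E_v=\{(u,u')\in U^2:\pi(u,v)^{-1}\pi(u',v)\in A^2\}.\]
The set $\pi(U\times\{v\})$ is $Z$-internal, so finitely many left translates of $A$ cover it. Hence there is a finite subset of $U$ which contains, for every $u'\in U$, some $u$ with $(u,u')\in E_v$. By Fact \ref{orth}(1) there are only finitely many relations $E_v$. So one finite set $U_0$ works for all $v$, and $\pi(U\times V)\subseteq\pi(U_0\times V)A^2$. The set $\pi(U_0\times V)$ is $R$-internal.
\end{proof}

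\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item Every group $G$ definable in $(Z,R)^{eq}$ has a $Z$-internal definable normal subgroup $\Gamma$ such that $G/\Gamma$ is $R$-internal.
\item Either $Z$ is Euler-free, or every group interpretable in $R$ has finite exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Suppose that $Z$ is Euler-free.} By Fact \ref{orth}(2,3), any definable group $G$ has a map $p$ as in Theorem \ref{fibred}. Let $\Gamma$ be the resulting subgroup. By Lemma \ref{transversal} we have $G=T\Gamma$ with $T$ internal to $R$. So $G/\Gamma$ is $R$-internal.

\smallskip
\emph{Suppose that every group interpretable in $R$ has finite exponent.} Apply Proposition \ref{approx} to the maps of Fact \ref{orth}(3), once for each sort. We obtain a $Z$-internal set $A$ and an $R$-internal set $B$, both symmetric and invariant under conjugation. Finitely many left translates of $A$ cover any given $Z$-internal subset of $G$, and likewise for $B$ and $R$.

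By Lemma \ref{centralizer} the group $G/C_G(B)$ is $R$-internal, so the image of $A$ in it is finite. Thus finitely many left translates of $A^2\cap C_G(B)$ cover $A$. Replacing $A$ by this set, we may assume that $A$ and $B$ commute elementwise. By Lemma \ref{transversal} there is a finite set $F$ with $G=FBA^2$. Let $\cA$ and $\cB$ be the groups generated by $A$ and $B$. It is enough to show that $\cA=A^n$ for some $n$, for then $\Gamma=\cA$ is as required.

If this fails, take $x_i\in\cA$ whose length with respect to $A$ tends to infinity. Passing to a subsequence, write $x_i=fb_ia_i$ with $b_i\in B$, $a_i\in A^2$ and a fixed $f\in F$. The elements
\[z_i=b_0^{-1}b_i=a_0x_0^{-1}x_ia_i^{-1}\]
lie in $\cA\cap B^2$ and form an unbounded subset of $\cA$. Let $\varphi$ be the quasimorphism of Proposition \ref{phi} for $\cA$. Then the sequence $\varphi(z_i)$ is unbounded.

On the other hand, the $z_i$ lie in the centre $\cC$ of $\cB$. Let $\Lambda$ be a lattice in $\cC$, as in Corollary \ref{centre}. By Lemma \ref{lattice}(1), applied to $R$, the group $\cC/\Lambda$ is isomorphic to a group interpretable in $R$. So it has finite exponent $N$. All the elements $z_i^N$ then lie in the finite set $\Lambda\cap B^{2N}$. This is impossible, since $\varphi(z_i^N)=N\varphi(z_i)$.

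\smallskip
\emph{Suppose that (2) fails.} Let $c$ be a definable cocycle which is not torsion, on a group $H$ interpretable in $Z$. Subtracting a constant, we may assume $c(1,1)=0$, and then $c(1,x)=c(x,1)=0$ for all $x$. By saturation, some group interpretable in $R$ has an element $t$ of infinite order. Let $K$ be the centre of its centralizer, written additively. Define a group $G$ on $H\times K$ by
\[(x,a)(y,b)=(xy,\ a+b+c(x,y)t).\]
Assume that $G$ has a subgroup $\Gamma$ as in (1). Identify $\Z t$ with $\Z$, and consider the subgroup $\tilde H=H\times\Z$ of $G$.

The projection of $\Gamma$ to $K$ is internal to both sorts, hence finite. So $\Gamma_0=\Gamma\cap\tilde H$ is definable and meets the central subgroup $\{1\}\times\Z$ trivially. The image of $H\times\{0\}$ in $G/\Gamma$ is finite for the same reason. Therefore the subgroup $\tilde H_0=\Gamma_0\cdot(\{1\}\times\Z)$ has finite index $N$ in $\tilde H$. Let $\xi\colon\tilde H_0\to\Z$ be the homomorphism which vanishes on $\Gamma_0$ and satisfies $\xi(1,n)=n$.

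We now apply the transfer. Choose representatives $g_1,\dots,g_N$ of the left cosets of $\tilde H_0$. For $g\in\tilde H$ write $gg_i=g_{\sigma(i)}h_i$ with $h_i\in\tilde H_0$, and put $V(g)=\sum_i\xi(h_i)$. Then $V\colon\tilde H\to\Z$ is a homomorphism with $V(1,n)=Nn$. The map $b(x)=V(x,0)$ is definable, and by stable embeddedness it is definable in $Z$. Applying $V$ to the identity $(x,0)(y,0)=(xy,0)(1,c(x,y))$ gives $\delta b=Nc$, a contradiction.
\end{proof}

\begin{remark}
The properties of $\Gamma$ in (1) are witnessed by formulas with parameters. The conclusion therefore descends from the monster model to any model over which $G$ is defined.
\end{remark}

\section{Corollaries}\label{corollaries}

The question raised in the introduction of \cite{BM} allows the two sorts to appear in either order. Theorem \ref{main} settles that form too.

\begin{corollary}\label{symmetric}
\mbox{}
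\begin{enumerate}
\item The structure $Z$ is Euler-free if and only if $(Z,R)$ has the extension property for all $R$, if and only if it has it for $R\succ(\Z,+)$.
\item Every group definable in $(Z,R)^{eq}$ is a definable extension of a group internal to one sort by a group internal to the other if and only if at least one of the pairs $(Z,R)$, $(R,Z)$ satisfies condition (2) of Theorem \ref{main}.
\item If both pairs satisfy that condition, then every group definable in $(Z,R)^{eq}$ has a definable homomorphism, with finite kernel and image of finite index, to the product of a $Z$-internal and an $R$-internal group.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. For (2), the existence of $\Gamma$ passes to definable quotients. So the product of a counterexample for $(Z,R)$ and a counterexample for $(R,Z)$ is a counterexample for both orders.

For (3), let $\Gamma_Z$ and $\Gamma_R$ be the two normal subgroups. The groups $\Gamma_Z\cap\Gamma_R$ and $G/\Gamma_Z\Gamma_R$ are internal to both sorts, hence finite. The natural map $G\to G/\Gamma_R\times G/\Gamma_Z$ has the required properties.
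\end{proof}

We finish by testing Euler-freeness. A theory is \emph{small} if it is countable and has countably many $n$-types over $\emptyset$ for each $n$. A definable group is \emph{definably amenable} if its definable subsets carry a left invariant, finitely additive probability measure. For a group $K$ definable over a model $M$, let $K^{00}_M$ be its least subgroup of bounded index which is type-definable over $M$. It is normal, and the quotient is a compact group in the logic topology. We use the following consequence of the theory of stabilizers.

\begin{fact}[{\cite{P}, \cite[\S 4.5]{Wbook}}]\label{stabilizer}
In a simple theory, $K^{00}_M=S_K^2$, where $S_K=\{ab^{-1}:a,b\in K,\ a\equiv_Mb\}$.
\end{fact}

\begin{proposition}\label{test}
Let $c$ be a definable cocycle on a definable group $H$.
\begin{enumerate}
\item If the theory is small, then $c$ is torsion.
\item If the theory is simple or $H$ is definably amenable, then either $c$ is torsion or $H$ has a continuous homomorphism onto $\R/\Z$.
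\end{enumerate}
\end{proposition}

\begin{proof}
Assume $c(1,1)=0$, and let $\tilde H=H\times\Z$ be the central extension defined by $c$. The second coordinate is a quasimorphism on $\tilde H$. Its homogenization has the form $\varphi(x,n)=n+\beta(x)$, where $\beta\colon H\to\R$ is bounded and continuous over the parameters of $H$ and $c$. The real cocycle $\gamma=c-\delta\beta$ satisfies
\[\gamma(x,y)=\varphi(\tilde x\tilde y)-\varphi(\tilde x)-\varphi(\tilde y)\]
for any lifts $\tilde x,\tilde y$ of $x,y$. We claim that $\gamma=0$ in all three cases.

Let $L$ be a subgroup of $H$. Suppose that the functions $\gamma(x,\cdot)$, for $x\in L$, can be integrated against a left $L$-invariant probability measure, and put $b(x)=\int\gamma(x,z)\,dz$. Integrating the cocycle identity in $z$ gives $\gamma=\delta b$ on $L\times L$. Then $\varphi+b$ is a homomorphism on the preimage of $L$, at bounded distance from $\varphi$. By homogeneity $b=0$, so $\gamma$ vanishes on $L\times L$. It remains to find the measures.

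If $H$ is definably amenable, take $L=H$.

If the theory is small, let $L$ be generated by two given elements. Let $A$ be a finite set containing them and the parameters of $H$ and $c$. The functions $\gamma(x,\cdot)$, for $x\in L$, factor through the space of types of $H$ over $A$. This space is countable and compact, and $L$ acts on it by homeomorphisms. Its points of maximal Cantor--Bendixson rank form a non-empty finite invariant set. We use the uniform measure on that set.

If the theory is simple, fix a model $M$ over which $H$ and $c$ are defined, and put
\[S=\{(a,0)(b,0)^{-1}:a,b\in H,\ a\equiv_Mb\}\subseteq\tilde H.\]
For each $N\geq1$ the group $K=\tilde H/(\{1\}\times N\Z)$ is definable over $M$, and the image of $S$ in $K$ is $S_K$. By Fact \ref{stabilizer}, the image of $S^2$ is a normal subgroup of $K$. The second coordinate is uniformly bounded on $S^4$ and on the conjugates of $S^2$. Taking $N$ large, we conclude that $\Sigma=S^2$ is a normal subgroup of $\tilde H$. Since $\varphi$ is homogeneous and bounded on $\Sigma$, it is constant on the cosets of $\Sigma$. The image of $\Sigma$ in $H$ is $H^{00}_M$. Hence $\gamma$ factors through a continuous function on $(H/H^{00}_M)^2$, and we use Haar measure, with $L=H$.

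This proves the claim, so $c=\delta\beta$. The reduction of $\beta$ modulo $\Z$ is thus a continuous homomorphism $H\to\R/\Z$. Its image is closed, so it is finite or the whole circle. In a small theory the image is countable, hence finite. If it has finite order $N$, then $N\beta$ is a definable map to $\Z$ and $Nc=\delta(N\beta)$.
\end{proof}

\begin{corollary}\label{classes}
\mbox{}
\begin{enumerate}
\item If the theory of $Z$ is small, stable or supersimple, then $Z$ is Euler-free.
\item Suppose that $Z$ is simple, or that all groups interpretable in $Z$ are definably amenable. Then $Z$ is Euler-free if and only if no interpretable group has a continuous homomorphism onto $\R/\Z$.
\item If $Z$ interprets a non-trivial ordered abelian group, then $Z$ is not Euler-free.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (2) and the small case of (1) follow from Proposition \ref{test} and Lemma \ref{circle}. In stable and in supersimple theories, type-definable subgroups are intersections of definable ones (see \cite[\S 5.5]{Wbook} for the latter). So $H/H^{00}_M$ is profinite and cannot map continuously onto the circle, and (2) applies.

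For (3), use saturation to choose $a>0$ divisible by every positive integer. The interval $[0,a)$ is a definable group under addition modulo $a$. The map $x\mapsto\sup\{r\in\mathbb Q:ra\leq x\}$ induces a continuous homomorphism to $\R/\Z$ with infinite image. Now apply Lemma \ref{circle}.
\end{proof}

An $\omega$-categorical structure is small, and its interpretable groups have finite exponent. So if one of the two sorts is $\omega$-categorical, Corollary \ref{symmetric}(3) applies with no assumption on the other. In the opposite direction, the extension property fails for $R\succ(\Z,+)$ whenever $Z$ is a real closed field, a $p$-adically closed field, or an algebraically closed non-trivially valued field.

For simple $Z$, Corollary \ref{classes}(2) says exactly when Wagner's type-definable subgroup can always be replaced by a definable one. Chernikov \cite{Ch} has recently realized the circle as the Lascar group of a simple theory. We do not address the corresponding construction for definable groups here.

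\begin{thebibliography}{99}

\bibitem{BEM} A.~Berarducci, P.~E.~Eleftheriou and M.~Mamino, \emph{Orthogonal decomposition of definable groups}, arXiv:2101.00630.

\bibitem{BM} A.~Berarducci and M.~Mamino, \emph{Groups definable in two orthogonal sorts}, arXiv:1304.1380. Numbering refers to the version of April 2013.

\bibitem{BL} G.~M.~Bergman and H.~W.~Lenstra, \emph{Subgroups close to normal subgroups}, J. Algebra 127 (1989), 80--97.

\bibitem{Cal} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{Ch} A.~Chernikov, \emph{A simple theory without elimination of hyperimaginaries}, arXiv:2612.21280.

\bibitem{Fish} A.~Fish, \emph{Extensions of Schreiber's theorem on discrete approximate subgroups in $\R^d$}, J. \'Ec. polytech. Math. 6 (2019), 149--162.

\bibitem{GK} J.~Gismatullin and K.~Krupi\'nski, \emph{On model-theoretic connected components in some group extensions}, arXiv:1201.5221.

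\bibitem{H} E.~Hrushovski, \emph{Beyond the Lascar group}, arXiv:2011.12009.

\bibitem{HPP} E.~Hrushovski, Y.~Peterzil and A.~Pillay, \emph{On central extensions and definably compact groups in o-minimal structures}, J. Algebra 327 (2011), 71--106.

\bibitem{P} A.~Pillay, \emph{Definability and definable groups in simple theories}, J. Symbolic Logic 63 (1998), 788--796.

\bibitem{Sch} G.~Schlichting, \emph{Operationen mit periodischen Stabilisatoren}, Arch. Math. 34 (1980), 97--99.

\bibitem{Wbook} F.~O.~Wagner, \emph{Simple Theories}, Kluwer Academic Publishers, 2000.

\bibitem{W} F.~O.~Wagner, \emph{The right angle to look at orthogonal sets}, J. Symbolic Logic 81 (2016), 1298--1314; arXiv:1310.6275.

\bibitem{Zou} T.~Zou, \emph{Schlichting's theorem for approximate subgroups}, arXiv:1809.05015.

\end{thebibliography}

\end{document}
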